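\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\cs}{\mathfrak c}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ho}{\mathrm H}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bw}{{\textstyle\bigwedge}}

\begin{document}

\title[Cartan subspaces and real rank]{Cartan subspaces and the real rank of\\
$2\times2\times2\times2$ tensors, trivectors, and four-vectors}
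\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every real tensor of format $2\times2\times2\times2$ is a sum of four real
decomposable tensors. This disproves both parts of a conjecture of Sumi, Sakata and Miyazaki,
according to which $5$ is the maximal rank and a typical rank in this format.
We also determine the typical real ranks of trivectors in dimension $9$, where the only one is $5$,
and of four-vectors in dimension $8$, where they are $5$, $6$ and $7$.
The Cayley form has rank exactly $7$.
In the first two cases we regard the tensor space as the degree one part of a graded Lie algebra,
of type $D_4$ or $E_8$. Galois descent moves the tensors that matter into a fixed real Cartan
subspace, and the symmetries of this subspace produce the decompositions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a tensor product or an exterior power of finite-dimensional vector spaces over $\R$ or $\C$.
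An element of $E$ is \emph{decomposable} if it is a product of vectors, and the \emph{rank} of an
arbitrary element is the least number of decomposable elements whose sum it is.
Over $\C$ the rank is constant on a dense open subset of $E$, and its value there is the \emph{generic rank}.
Over $\R$ several values can occur on sets with nonempty interior; they are the \emph{typical ranks}.
Blekherman and Teitler \cite{BT} proved that the least typical rank is the generic rank $r$ of the
complexification, and that no real rank exceeds $2r$.
Bernardi, Blekherman and Ottaviani \cite{BBO} proved that the typical ranks are consecutive integers.
Where they stop is unknown even in rather small formats.

For real $2\times2\times2$ tensors the typical ranks are $2$ and $3$; see \cite{dSL}.
In the format $2\times2\times2\times2$, Brylinski \cite{Bry} showed that the maximal complex rank is $4$,
and Kong and Jiang \cite{KJ} showed that the maximal real rank is at most $5$.
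In 2013 Sumi, Sakata and Miyazaki \cite[\S5]{SSM} conjectured, on numerical evidence, that the maximal
real rank is $5$ and that the typical ranks are $4$ and $5$.
The question of the typical ranks is also raised in \cite[Exercise 8]{OR}.

For exterior powers the problem goes back to Busemann and Glassco \cite{BG}, who found that $2$ and $3$
are both typical for $\bw^3\R^6$.
Westwick \cite{Wes} determined the ranks of all complex trivectors in dimension at most $8$; see also \cite{ABMM}.
For $\bw^3\C^9$ and $\bw^4\C^8$ the generic rank is $5$ \cite{CGG,BDG}.
The general theorems above therefore confine the typical ranks of $\bw^3\R^9$ and $\bw^4\R^8$
to the range from $5$ to $10$. To our knowledge they have not been determined before.
In this paper we find the typical ranks of the three spaces $(\R^2)^{\otimes4}$, $\bw^3\R^9$ and
$\bw^4\R^8$, and the maximal rank of the first.

The first two spaces are theta-representations in the sense of Vinberg \cite{Vin}.
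We exploit this as follows.
\begin{itemize}
\item A general complex tensor is conjugate to an element of a $4$-dimensional \emph{Cartan subspace}.
A finite group fixes this subspace pointwise, and its orbits give decompositions with few terms.
\item A general real tensor defines a Galois cocycle, which measures whether the conjugation can be done over $\R$.
For trivectors there is no obstruction, by a theorem of Borovoi, de Graaf and L\^e \cite{BGL}.
For $2\times2\times2\times2$ tensors there is one. It disappears, however, for the tensors all of whose
slices have negative hyperdeterminant, and these are the tensors that were expected to have rank $5$.
\item If the elements of rank at most $r$ fill a neighbourhood of a point of the Cartan subspace, then
every tensor that degenerates to this point has rank at most $r$. This handles the non-semisimple tensors that remain.
\end{itemize}

The results are stated in Section \ref{sec:results}.
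Section \ref{sec:tools} recalls what we need about Cartan subspaces and proves two lemmas on rank.
Section \ref{sec:binary} treats $2\times2\times2\times2$ tensors.
Section \ref{sec:tri} is about trivectors. There we show that three covectors in special position yield a
decomposition with five terms, and we construct such covectors on the Cartan subspace.
Section \ref{sec:four} treats four-vectors by a transversality argument and a signature computation;
the grading is not needed there.

All calculations in this paper can be checked by hand. Two of the quoted results rest on computer calculations:
Theorem \ref{thm:BGL}, and the value of the generic rank of $\bw^4\C^8$.

\subsection{Notation and conventions}

By $\rk$ we denote the rank of a real tensor over $\R$. The rank of a matrix or of a skew form is the usual one.
A property holds for a \emph{general} element if it holds outside a proper Zariski-closed subset.
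Otherwise, topological terms refer to the Euclidean topology.
A subscript $\C$ denotes complexification, and a bar denotes complex conjugation.

An element $\omega\in\bw^kV$ is regarded as an alternating form on $V^*$.
For $x\in V^*$ we write $\omega(x)\in\bw^{k-1}V$ for the contraction, and similarly $\omega(x,y)$.
We abbreviate $e_i\wedge e_j\wedge e_k$ to $e_{ijk}$, except in Example \ref{ex:SSM} and
Section \ref{sec:binary}, where $e_0,e_1$ is the standard basis of $\R^2$ and, for instance, $e_{011}=e_0\otimes e_1\otimes e_1$.

\section{The results}\label{sec:results}

\subsection{The ranks}

\begin{theorem}\label{thm:A}
Every element of $\R^2\otimes\R^2\otimes\R^2\otimes\R^2$ has rank at most $4$.
Thus $4$ is the maximal rank and the only typical rank.
\end{theorem}

\begin{theorem}\label{thm:B}
A general element of $\bw^3\R^9$ has rank $5$. Thus $5$ is the only typical rank.
\end{theorem}

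\begin{theorem}\label{thm:C}
The typical ranks of $\bw^4\R^8$ are $5$, $6$ and $7$.
The Cayley form, and every four-vector sufficiently close to it, has rank $7$.
\end{theorem}

The following table compares these theorems with the earlier bounds.
We do not determine the maximal ranks in its last two rows.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
Space & Dimension & Generic rank & Earlier upper bound & Typical ranks\\
\hline
$(\R^2)^{\otimes4}$ & $16$ & $4$ & $5$ & $4$\\
$\bw^3\R^9$ & $84$ & $5$ & $10$ & $5$\\
$\bw^4\R^8$ & $70$ & $5$ & $10$ & $5,6,7$\\
\hline
\end{tabular}
\end{center}

\subsection{The conjectured tensor of rank five}

\begin{example}\label{ex:SSM}
The candidate for rank $5$ in \cite{SSM} is
\[X=e_{0000}+e_{1100}+e_{0011}+2e_{1010}+e_{0101}-e_{1001}-e_{0110}+2e_{1111}.\]
For $t\in\R^4$ put
\begin{equation}\label{e:xt}
x(t)=(e_0+t_1e_1)\otimes(e_0+t_2e_1)\otimes(e_0+t_3e_1)\otimes(e_0+t_4e_1).
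\end{equation}
Let $\xi=(\sqrt{17}-1)/4$, so that $\xi^{-1}-\xi=\frac12$. With $t=(1,\xi^{-1},-1,\xi)$ and $t'=(2,\xi,-2,\xi^{-1})$ we have
\[X=x(t)+x(-t)-\tfrac12x(t')-\tfrac12x(-t').\]
The numerical test in \cite[\S5]{SSM} requires an invertible $4\times4$ flattening of $X$.
The matrix entered in the program printed there has rank $2$, which seems to account for the outcome of that test.
\end{example}

\section{Cartan subspaces, Galois cohomology, and rank}\label{sec:tools}

\subsection{Real tensors and the Cartan subspace}\label{ss:cartan}

We use two real graded Lie algebras $\g=\bigoplus_{i\in\Z/m\Z}\g_i$, together with a group $G$ with Lie algebra $\g_0$ acting on $\g_1$:
\begin{enumerate}
\item[(A)] $\g=\mathfrak{so}(4,4)$, \ $m=2$, \ $G=\SL_2^4$, \ $\g_1=(\R^2)^{\otimes4}$;
\item[(B)] $\g$ split of type $E_8$, \ $m=3$, \ $G=\SL_9$, \ $\g_1=\bw^3\R^9$.
\end{enumerate}
In each case there is a $4$-dimensional subspace $\cs\subset\g_1$, written down in Subsections
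\ref{ss:cA} and \ref{ss:cB}, such that $\cs_\C$ is a Cartan subspace.
By \cite{Vin,VE}, a general element of $(\g_1)_\C$ is $G(\C)$-conjugate to an element of $\cs_\C$,
and the centralizer in $(\g_1)_\C$ of a general element of $\cs_\C$ is $\cs_\C$.

In both cases $\dim\g_1=\dim G+4$. Hence, if $B\subset\cs_\C$ is a proper Zariski-closed subset, then
$G(\C)\cdot B$ is not Zariski dense, and a general element of $\g_1$ has no conjugate in $B$.

Let $N$ be the normalizer of $\cs_\C$ in $G(\C)$. The following standard descent argument is used for
graded Lie algebras in \cite[\S4.4 and \S7.2]{BGL}.

\begin{lemma}\label{lem:cocycle}
Let $v\in\g_1$ be general, and write $v=g\cdot p$ with $g\in G(\C)$ and $p\in\cs_\C$.
Then $n=g^{-1}\bar g$ is a $1$-cocycle with values in $N$.
If its class in $\Ho^1(\R,N)$ is trivial, then $v$ is $G(\R)$-conjugate to an element of $\cs$.
\end{lemma}

\begin{proof}
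Clearly $n\bar n=1$. Since $\bar v=v$, we have $p=n\cdot\bar p$.
Both $p$ and $\bar p$ have centralizer $\cs_\C$, so $n\in N$.
If $n=a^{-1}\bar a$ with $a\in N$, then $ga^{-1}$ is real, and it takes $a\cdot p\in\cs_\C$ to $v$.
In particular $a\cdot p$ is real.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.4.1 and its proof]{BGL}}]\label{thm:BGL}
In case {\rm(B)} we have $\Ho^1(\R,N)=1$, and all Cartan subspaces of $\bw^3\R^9$ are conjugate under $\SL_9(\R)$.
\end{theorem}

\begin{corollary}\label{cor:realB}
A general element of $\bw^3\R^9$ is $\SL_9(\R)$-conjugate to an element of $\cs$.
\end{corollary}

In case (A) there are several conjugacy classes of real Cartan subspaces; the real orbits are listed in \cite{DGMO}.
We shall not need that list. It will suffice to know how complex conjugation acts on the stabilizer of $v$.

\subsection{Two lemmas on rank}

The first lemma is the familiar device of decomposing a contraction and then correcting the remainder.
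Its analogue for symmetric tensors is used in \cite[\S4]{BBO}.

\begin{lemma}\label{lem:absorb}
Let $\omega=e\wedge\varphi+\psi\in\bw^k(\R e\oplus W)$, where $\psi\in\bw^kW$ and
$\varphi=d_1+\dots+d_r$ with $d_i\in\bw^{k-1}W$ decomposable. Put $S=\sum_iW\wedge d_i$.
Then $\rk\omega\le r+\rk\psi'$ for every $\psi'\in\psi+S$.
\end{lemma}

\begin{proof}
If $\psi'=\psi-\sum_iv_i\wedge d_i$, then $\omega=\sum_i(e+v_i)\wedge d_i+\psi'$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $E$ be a real vector space, $S\subset E$ a subspace, and $O\subset E$ a submanifold stable under multiplication by positive numbers.
Suppose that $T_nO+S=E$ for some $n\in O\cap S$. Then every coset of $S$ meets $O$.
\end{lemma}

\begin{proof}
The projection $O\to E/S$ takes $n$ to $0$ and is a submersion at $n$.
Its image contains a neighbourhood of $0$ and is a cone, so it is all of $E/S$.
\end{proof}

We shall also use that the $\GL_6(\R)$-orbit of $e_{123}+e_{456}$ is open in $\bw^3\R^6$.
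Indeed, its tangent space contains all $e_{ijk}$ with two indices in $\{1,2,3\}$ or two indices in $\{4,5,6\}$.

\section{Tensors of format $2\times2\times2\times2$}\label{sec:binary}

In this section $V=(\R^2)^{\otimes4}$. A \emph{product operator} is an operator $g_1\otimes\dots\otimes g_4$ with all $g_j$ invertible.
Real product operators and permutations of the factors preserve the rank.

\subsection{Slices}

Cayley's hyperdeterminant of $A=\sum a_{ijk}e_{ijk}\in(\R^2)^{\otimes3}$ is
\begin{equation}\label{e:Det}
\Delta(A)=\sum_{i=0}^3y_i^2-2\sum_{i<j}y_iy_j+4a_{000}a_{011}a_{101}a_{110}+4a_{111}a_{100}a_{010}a_{001},
\end{equation}
where $y_0=a_{000}a_{111}$, $y_1=a_{100}a_{011}$, $y_2=a_{010}a_{101}$ and $y_3=a_{001}a_{110}$.
Under $g_1\otimes g_2\otimes g_3$ it is multiplied by $\prod\det(g_j)^2$.
We recall the following facts; see \cite{dSL}.
\begin{itemize}
\item Always $\rk A\le3$. If $\Delta(A)>0$, then $\rk A=2$.
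\item If $\Delta(A)<0$, then $A=z_1\otimes z_2\otimes z_3+\bar z_1\otimes\bar z_2\otimes\bar z_3$,
where each $z_j\in\C^2$ defines a nonreal point of $\PP^1(\C)$. This is the only complex decomposition of $A$ with two terms.
\item If $\Delta(A)=0$, then either the contraction of $A$ with some nonzero covector in one of the factors vanishes,
or $A=e_{100}+e_{010}+e_{001}$ in suitable real bases.
\end{itemize}

Let $T\in V$. Contracting the $j$-th factor with a covector $s$ gives a \emph{slice} $T_j(s)\in(\R^2)^{\otimes3}$.
We obtain four binary quartics
\[f_j(s)=\Delta(T_j(s)),\qquad j=1,\dots,4.\]

The next lemma is essentially \cite[Lemma 4.3]{SSM}. We include a short proof.

\begin{lemma}\label{lem:block}
If the contraction of $T$ with two nonzero covectors in two different factors vanishes, then $\rk T\le4$.
\end{lemma}

\begin{proof}
We may assume that
\[T=e_1\otimes e_0\otimes M+e_0\otimes e_1\otimes M'+e_0\otimes e_0\otimes L,\]
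where $M,M',L$ are $2\times2$ matrices.
If $M$ is singular, then the first term has rank at most $1$, and the rest is the product of $e_0$ and a
$2\times2\times2$ tensor, so $\rk T\le1+3$. The same argument applies to $M'$.

Assume that $M$ and $M'$ are invertible. Let $\mathcal U$ be the nonempty open set of matrices $P$
such that $M^{-1}P$ has two distinct real eigenvalues. For $P\in\mathcal U$ the span of $M$ and $P$ has a basis of rank one matrices.
Define $\mathcal U'$ in the same way for $M'$.
There are $P\in\mathcal U$ and $P'\in\mathcal U'$ such that $L$ lies in the span of $M,M',P,P'$.
Indeed, if $M$ and $M'$ are independent, we complete them to a basis.
Otherwise $\mathcal U=\mathcal U'$, and we take $P'=P+\varepsilon L$ with $\varepsilon$ small.
Hence there are rank one matrices $R_i$ with
\[M=\mu_1R_1+\mu_2R_2,\qquad M'=\mu_3R_3+\mu_4R_4,\qquad L=\sum_{i=1}^4\nu_iR_i .\]
Then
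\[T=\sum_{i=1,2}(\mu_ie_1+\nu_ie_0)\otimes e_0\otimes R_i+\sum_{i=3,4}e_0\otimes(\mu_ie_1+\nu_ie_0)\otimes R_i.\qedhere\]
\end{proof}

\subsection{The Cartan subspace}\label{ss:cA}

Put $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\tau=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
The operators $\sigma^{\otimes4}$ and $\tau^{\otimes4}$ generate a Klein four-group $K$.
Its fixed space is the Cartan subspace $\cs$, with basis
\begin{align*}
q_0&=e_{0000}+e_{1111},&q_1&=e_{1100}+e_{0011},\\
q_2&=e_{1010}+e_{0101},&q_3&=e_{1001}+e_{0110};
\end{align*}
this is the generic normal form of \cite{VDMV}.
The four eigenspaces of $K$ in $V$ are the spaces $\varepsilon\cs$, where $\varepsilon\in\{1,\sigma,\tau,\sigma\tau\}$ acts on the first factor.

For $x\in V$ let $m_i(x)$ be the sum of the coefficients in $x$ of the two basis vectors occurring in $q_i$. Then
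\begin{equation}\label{e:average}
\sum_{k\in K}kx=2\sum_{i=0}^3m_i(x)\,q_i .
\end{equation}
If $x$ is decomposable, this tensor has rank at most $4$.

\begin{proposition}\label{prop:cartanrank}
Every element of $\cs$ has rank at most $4$.
\end{proposition}

\begin{proof}
Let $x=\bigotimes_j(\cos\theta_j\,e_0+\sin\theta_j\,e_1)$ and $m_i=m_i(x)$. The addition formulas give
\begin{align*}
\cos(\theta_1+\theta_2+\theta_3+\theta_4)&=m_0-m_1-m_2-m_3,\\
\cos(\theta_1+\theta_2-\theta_3-\theta_4)&=m_0-m_1+m_2+m_3,\\
\cos(\theta_1-\theta_2+\theta_3-\theta_4)&=m_0+m_1-m_2+m_3,\\
\cos(\theta_1-\theta_2-\theta_3+\theta_4)&=m_0+m_1+m_2-m_3.
\end{align*}
The four linear forms in $\theta$ on the left are independent, and so are the four linear forms in $m$ on the right.
Hence every sufficiently small vector $m\in\R^4$ occurs. Now use \eqref{e:average} and rescale.
\end{proof}

\begin{proposition}\label{prop:interior}
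Let $p=m_1q_1+m_2q_2+m_3q_3$ with $m_1m_2m_3\ne0$.
Then all tensors in some neighbourhood of $p$ in $V$ have rank at most $4$.
\end{proposition}

\begin{proof}
Let $P_i$ be the negative solution of $P_i-P_i^{-1}=m_i$. Note that $P_i^2\neq1$. Put
\[t_1=\sqrt{-P_1P_2P_3},\qquad t_{i+1}=P_i/t_1\quad(i=1,2,3),\]
and $x=x(t)$ as in \eqref{e:xt}. Then $t_1t_2t_3t_4=-1$, so $m_0(x)=0$ and $m_i(x)=m_i$ for $i\geq1$.
By \eqref{e:average} we have $2p=\sum_{k\in K}kx$.

It suffices to show that the map which adds four decomposable tensors is a submersion at $(kx)_{k\in K}$.
The image of its differential is the $K$-module generated by the tangent space $\mathcal T_x$ to the cone of decomposable tensors.
So we must show that $\mathcal T_x$ projects onto each eigenspace of $K$.
Equivalently, $\mathcal T_{\varepsilon x}$ must project onto $\cs$ for each $\varepsilon\in\{1,\sigma,\tau,\sigma\tau\}$.
Up to a scalar, $\varepsilon x=x(s)$, where $s_1\in\{\pm t_1,\pm t_1^{-1}\}$ and $s_j=t_j$ for $j\ge2$.

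We have $m_i(x(s))=m_i^++m_i^-$, where
\[m^+=(s_1s_2s_3s_4,\ s_1s_2,\ s_1s_3,\ s_1s_4),\qquad m^-=(1,\ s_3s_4,\ s_2s_4,\ s_2s_3).\]
The tangent space at $x(s)$ contains $x(s)$ and the four vectors $2s_j\,\partial x(s)/\partial s_j-x(s)$.
The value of $m_i$ on the $j$-th of these vectors is $h_{ji}(m_i^+-m_i^-)$, where $(h_{ji})$ is the invertible matrix with rows
\[(1,1,1,1),\quad(1,1,-1,-1),\quad(1,-1,1,-1),\quad(1,-1,-1,1).\]
Therefore the projection to $\cs$ is surjective provided that at most one of the ratios $m_i^+/m_i^-$ equals $1$.
If one of them does, then $x(s)$ supplies the missing coordinate.

For $s_1=\pm t_1$ the ratios are $\mp(1,P_1^2,P_2^2,P_3^2)$, and at most one equals $1$.
For $s_1=\pm t_1^{-1}$ they are $\mp(t_1^{-2},t_2^2,t_3^2,t_4^2)$.
If two of these were equal to $1$, we would have $(t_it_j)^2=1$ for some $i\ne j$.
This is impossible, since $(t_it_j)^2$ is one of the numbers $P_k^{\pm2}$.
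\end{proof}

\subsection{Tensors with negative definite quartics}

\begin{lemma}\label{lem:stab}
Let $p\in\cs_\C$ be general. Then $K$ is the group of all complex product operators that fix $p$.
For each $j$, the quartic $f_j$ of $p$ has four distinct zeros in $\PP^1(\C)$, and $K$ acts faithfully on them by double transpositions.
\end{lemma}

\begin{proof}
For $p=\sum m_iq_i$, formula \eqref{e:Det} shows that each $f_j$ is equal to
\[4m_0m_1m_2m_3\,(s_0^4+s_1^4)+\Big(\sum_im_i^4-2\sum_{i<l}m_i^2m_l^2\Big)s_0^2s_1^2 .\]
For general $m$ its zeros are distinct, and their stabilizer in $\PGL_2(\C)$ is $\{1,\sigma,\tau,\sigma\tau\}$,
acting by double transpositions.

Consequently, a product operator $k$ fixing $p$ is a scalar multiple of one of the finitely many operators
$\varepsilon_1\otimes\dots\otimes\varepsilon_4$ with $\varepsilon_j\in\{1,\sigma,\tau,\sigma\tau\}$.
These operators permute the eigenspaces of $K$, so $k$ preserves $\cs_\C$.
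As $p$ is general, $k$ is the identity on $\cs_\C$.
Since $kq_0=q_0$, one of $k$ and $\sigma^{\otimes4}k$ is diagonal.
It is then a scalar times a product of factors $1$ and $\tau$, and it fixes all $q_i$.
So it equals $1$ or $\tau^{\otimes4}$.
\end{proof}

\begin{proposition}\label{prop:definite}
Let $T\in V$, and assume that $f_1,\dots,f_4$ are negative definite.
Then a real product operator takes $T$ into $\cs$.
\end{proposition}

\begin{proof}
We first show that there are real $2\times2$ matrices $\alpha_j,\beta_j$ such that
\begin{equation}\label{e:klein}
\begin{gathered}
\operatorname{tr}\alpha_j=\operatorname{tr}\beta_j=0,\qquad|\det\alpha_j|=|\det\beta_j|=1,\qquad\alpha_j\beta_j=-\beta_j\alpha_j,\\
(\alpha_1\otimes\dots\otimes\alpha_4)\,T=(\beta_1\otimes\dots\otimes\beta_4)\,T=T.
\end{gathered}
\end{equation}

Suppose that $T$ is general, and write $T=g\cdot p$ as in Lemma \ref{lem:cocycle}.
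By Lemma \ref{lem:stab}, the stabilizer of $T$ in the group of complex product operators is $K_T=gKg^{-1}$.
It is stable under complex conjugation, and is the form of $K$ twisted by the cocycle $g^{-1}\bar g$.
The group $K_T$ acts faithfully on the zeros of $f_1$ by double transpositions.
As $f_1$ has no real zero, complex conjugation also acts on these zeros by a double transposition, and so it commutes with $K_T$.
Hence all elements of $K_T$ are real operators.
Write two generators as $\bigotimes\alpha_j$ and $\bigotimes\beta_j$ with real factors of determinant $\pm1$;
this is possible because they are involutions.
The factors are conjugate over $\C$ to multiples of $\sigma$ and $\tau$, so \eqref{e:klein} holds.

The hypothesis on $T$ is an open condition, so an arbitrary $T$ satisfying it is a limit of general tensors $T^{(n)}$ satisfying it.
The matrices $\alpha_j^{(n)},\beta_j^{(n)}$ found above preserve the $j$-th quartic of $T^{(n)}$.
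These quartics converge to a definite form, so the matrices stay bounded.
The conditions \eqref{e:klein} are closed, and we obtain them for $T$ by passing to a subsequence.

A real traceless matrix of determinant $-1$ has square $1$; we call it a reflection.
One of determinant $1$ has square $-1$; we call it a rotation.
Let $k=g_1\otimes\dots\otimes g_4$ be one of the three operators $\bigotimes\alpha_j$, $\bigotimes\beta_j$, $\bigotimes\alpha_j\beta_j$.
We claim that if $g_1$ is a reflection, then all $g_j$ are reflections.

Let $s$ be a real eigenvector of the transpose of $g_1$.
The slice $A=T_1(s)$ is an eigenvector of $g_2\otimes g_3\otimes g_4$, and $\Delta(A)<0$.
Write $A=z_2\otimes z_3\otimes z_4+\bar z_2\otimes\bar z_3\otimes\bar z_4$.
By uniqueness, either every $g_j$ with $j\ge2$ fixes the point $[z_j]\in\PP^1(\C)$, or every one takes it to $[\bar z_j]$.
A real matrix preserves the upper half plane exactly when its determinant is positive.
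So $g_2,g_3,g_4$ are all rotations in the first case, and all reflections in the second.
In the first case $k^2=-1$, which contradicts $kT=T\neq0$. This proves the claim.

The determinants of $\alpha_1$, $\beta_1$, $\alpha_1\beta_1$ have product $1$.
They are not all equal to $1$, since the algebra of real $2\times2$ matrices is not the quaternion division algebra.
So two of these three matrices are reflections. By the claim, after renaming we may assume that all $\alpha_j$ and $\beta_j$ are reflections.
In the $j$-th factor choose a nonzero vector $v_j$ with $\alpha_jv_j=v_j$.
In the basis $v_j,\beta_jv_j$ we have $\alpha_j=\tau$ and $\beta_j=\sigma$.
In these bases $T$ is fixed by $K$, that is, $T\in\cs$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

A general tensor has an invertible $4\times4$ flattening, and therefore has rank at least $4$.
It remains to show that $\rk T\le4$ for every $T\in V$.

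If some $f_j$ takes a positive value, then it is positive on two independent covectors.
The two slices have rank $2$, so $\rk T\le4$; compare \cite[Proposition 4.4]{SSM}.
If all $f_j$ are negative definite, then $\rk T\le4$ by Propositions \ref{prop:definite} and \ref{prop:cartanrank}.

In the remaining case we may assume that $f_1\le0$ and that $f_1$ has a nontrivial real zero.
After a change of basis,
\[T=e_1\otimes A+e_0\otimes B,\qquad\Delta(A)=0,\qquad\Delta(A+tB)\le0\quad\text{for all }t\in\R.\]
If a contraction of $A$ vanishes, then Lemma \ref{lem:block} applies.
So we may assume that $A=e_{100}+e_{010}+e_{001}$. Write
\[B=c_0e_{111}+c_1e_{011}+c_2e_{101}+c_3e_{110}+B',\]
where $B'$ is a linear combination of $e_{100},e_{010},e_{001},e_{000}$.
By \eqref{e:Det} we have $\Delta(A+tB)=4c_0t+O(t^2)$, so $c_0=0$.
If $c_i=0$ for some $i\ge1$, then Lemma \ref{lem:block} applies again.
For example, if $c_3=0$, then no basis vector occurring in $T$ has the index $1$ in both the second and the third place.

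Assume that $c_1c_2c_3\ne0$. The coefficient of $t^2$ in $\Delta(A+tB)$ is
\[(c_1-c_2)^2+c_3^2-2c_3(c_1+c_2).\]
It is symmetric in $c_1,c_2,c_3$, and it is not positive. Hence the $c_i$ have the same sign.
Changing the sign of $e_0$ in the first factor if necessary, we may assume that they are positive.
The part of $T$ that involves the basis vectors with exactly two indices $1$ is
\[p=(e_{1100}+c_1e_{0011})+(e_{1010}+c_2e_{0101})+(e_{1001}+c_3e_{0110}).\]
All other basis vectors occurring in $T$ have at most one index $1$. The equations
\[r_1r_2=c_1r_3r_4,\qquad r_1r_3=c_2r_2r_4,\qquad r_1r_4=c_3r_2r_3\]
have a positive solution, as one sees by taking logarithms.
After multiplying $e_1$ by $r_j$ in the $j$-th factor, we have $p=m_1q_1+m_2q_2+m_3q_3$ with all $m_i>0$.

Now multiply $e_0$ by $\varepsilon$ in all four factors and divide by $\varepsilon^2$.
The resulting tensors have the same rank as $T$, and they tend to $p$ as $\varepsilon\to0$.
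By Proposition \ref{prop:interior}, $\rk T\le4$. \qed

\section{Trivectors in dimension nine}\label{sec:tri}

In this section $V=\R^9$. For a general complex trivector $\omega$, the covectors $x$ for which $\omega(x)$ has rank
at most $4$ form the cone over an abelian surface \cite{GSW,RS}, and the vectors $\omega(x,y)$ attached to pairs
of its points are studied in \cite{BMT}. The odd functions and the $5\times5$ matrix used below belong to the
classical theory of these surfaces; see \cite{GS}. We need no result from these papers.

\subsection{A decomposition from three covectors}

Throughout this subsection $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

\begin{proposition}\label{prop:three}
Let $\omega\in\bw^3V$ and $x_1,x_2,x_3\in V^*$. Put $u_i=\omega(x_j,x_k)\in V$. Assume that:
\begin{enumerate}
\item each bivector $\omega(x_i)$ has rank at most $4$ as a skew form;
\item $\omega(x_1,x_2,x_3)=0$;
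\item $u_1,u_2,u_3$ span a subspace $U'$ of dimension $3$;
\item $\omega\notin U'\wedge\bw^2V$.
\end{enumerate}
Then $\rk\omega\le5$.
\end{proposition}

\begin{proof}
By (3) the $x_i$ are independent. Their common kernel $U$ has dimension $6$, and it contains $U'$ by (2).
Choose $a_1,a_2,a_3\in V$ dual to the $x_i$. Then
\[\omega=\sum_ia_j\wedge a_k\wedge u_i+\sum_ia_i\wedge\eta_i+\omega_0,\qquad\eta_i\in\bw^2U,\quad\omega_0\in\bw^3U,\]
and $\omega(x_i)=a_j\wedge u_k-a_k\wedge u_j+\eta_i$.
By (1) the exterior cube of $\omega(x_i)$ vanishes. Its coefficient at $a_j\wedge a_k$ gives $u_j\wedge u_k\wedge\eta_i=0$.
Hence
\[\eta_i=v_{ij}\wedge u_j+v_{ik}\wedge u_k\qquad\text{for some }v_{ij},v_{ik}\in U.\]
Expanding the products, we find
\begin{equation}\label{e:square}
\omega=\sum_i(a_j-v_{ki})\wedge(a_k+v_{ji})\wedge u_i+\omega_1,
\qquad\omega_1=\omega_0-\sum_iv_{ji}\wedge v_{ki}\wedge u_i\in\bw^3U.
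\end{equation}
It suffices to choose the vectors $v_{ij}$ so that $\rk\omega_1=2$.

For $t\in\R$ we may replace $v_{ij}$ by $v_{ij}+tu_k$ and $v_{ik}$ by $v_{ik}+tu_j$ without changing $\eta_i$.
If we do this for all $i$, then $\omega_1$ becomes
\[\omega_1(t)=\omega_1+t\chi+3t^2\,u_1\wedge u_2\wedge u_3,\qquad\text{where }\chi\in\bw^2U'\wedge U.\]
Choose a complement $U''$ of $U'$ in $U$, and let $\delta$ be the component of $\omega_1$ in $\bw^3U''$.
By \eqref{e:square} we have $\omega\equiv\delta$ modulo $U'\wedge\bw^2V$, so $\delta\ne0$ by (4).
For $t>0$ let $g_t\in\GL(U)$ act as $t^{-2/3}$ on $U'$ and as $1$ on $U''$. Then
\[\lim_{t\to\infty}g_t\,\omega_1(t)=\delta+3\,u_1\wedge u_2\wedge u_3 .\]
The limit lies in the open orbit of $e_{123}+e_{456}$. Hence $\rk\omega_1(t)=2$ for large $t$.
\end{proof}

\subsection{The Cartan subspace}\label{ss:cB}

Index the basis $e_1,\dots,e_9$ by the elements $(0,0),(0,1),(0,2),(1,0),\dots,(2,2)$ of the group $\F_3^2$, in this order.
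Then $V^*$ is the space of real functions on $\F_3^2$. Put
\[d_1=(0,1),\qquad d_2=(1,0),\qquad d_3=(1,1),\qquad d_4=(1,2).\]
We identify an odd function $x$ on $\F_3^2$ with the vector of its values $x_i=x(d_i)$.

The Cartan subspace of \cite{VE}, which is also the one used in \cite{BGL}, consists of the trivectors
\begin{align*}
p_\lambda={}&\lambda_1(e_{123}+e_{456}+e_{789})+\lambda_2(e_{147}+e_{258}+e_{369})\\
&+\lambda_3(e_{159}+e_{267}+e_{348})+\lambda_4(e_{168}+e_{249}+e_{357}).
\end{align*}
The $i$-th bracket is the sum over the three lines with direction $d_i$. Regarding $\lambda$ as an odd function, we obtain
\begin{equation}\label{e:plambda}
p_\lambda(f,g,h)=\sum_{a,d\in\F_3^2}\lambda(d)\,f(a)\,g(a+d)\,h(a-d).
\end{equation}
Thus $p_\lambda$ is invariant under translations, and it changes sign under the involution $\iota$ given by $(\iota f)(a)=f(-a)$.

Let $x$ be an odd function. The skew form $p_\lambda(x)$ is $\iota$-invariant, so it is the orthogonal sum of its
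restrictions to the odd and to the even functions.
The first restriction has rank at most $2$, because the space of odd functions has dimension $4$ and $x$ is in the kernel.
For the second, note that \eqref{e:plambda} gives $p_\lambda(x,\delta_a,\delta_b)=\lambda(a-b)\,x(a+b)$,
where $\delta_a$ is the indicator function of $a$.
So in the basis $\delta_0,\ \delta_{d_i}+\delta_{-d_i}$ its matrix is $2M(\lambda,x)$, where
\[M(\lambda,x)=\begin{pmatrix}
0&-\lambda_1x_1&-\lambda_2x_2&-\lambda_3x_3&-\lambda_4x_4\\
\lambda_1x_1&0&-s_{34}&-s_{24}&-s_{23}\\
\lambda_2x_2&s_{34}&0&s_{14}&-s_{13}\\
\lambda_3x_3&s_{24}&-s_{14}&0&s_{12}\\
\lambda_4x_4&s_{23}&s_{13}&-s_{12}&0
\end{pmatrix},\qquad s_{ij}=\lambda_ix_j+\lambda_jx_i .\]

Define the translates $y(a)=x(a+d_1)$ and $z(a)=x(a-d_1)$.

\begin{lemma}\label{lem:exists}
For every $\lambda\in\R^4$ there is a nonzero $x\in\R^4$ such that $M(\lambda,x)$ has rank at most $2$.
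For any such $x$, the trivector $p_\lambda$ and the covectors $x,y,z$ satisfy conditions {\rm(1)} and {\rm(2)} of Proposition \ref{prop:three}.
\end{lemma}

\begin{proof}
The skew $5\times5$ matrices of rank at most $2$ form the cone over the Grassmannian $\mathrm{Gr}(2,5)\subset\PP^9$,
which has codimension $3$ and degree $5$.
As the degree is odd, a general real $\PP^3$ meets it in a real point. By compactness, every real $\PP^3$ does.
Applying this to the image of the linear map $x\mapsto M(\lambda,x)$, or taking $x$ in its kernel if it is not injective, we obtain $x$.

The form $p_\lambda(x)$ has rank at most $2+2$. By translation invariance, so do $p_\lambda(y)$ and $p_\lambda(z)$.
Finally, $\iota x=-x$, $\iota y=-z$ and $\iota z=-y$, so that
\[-p_\lambda(x,y,z)=p_\lambda(\iota x,\iota y,\iota z)=-p_\lambda(x,z,y)=p_\lambda(x,y,z).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:indep}
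There is a proper Zariski-closed subset $B\subset\C^4$ with the following property.
If $\lambda\notin B$, $x\ne0$, and $M(\lambda,x)$ has rank at most $2$, then the vectors
$p_\lambda(y,z)$, $p_\lambda(z,x)$, $p_\lambda(x,y)$ are linearly independent.
\end{lemma}

\begin{proof}
The pairs $(\lambda,[x])\in\C^4\times\PP^3(\C)$ for which $M(\lambda,x)$ has rank at most $2$ and the three vectors
are dependent form a Zariski-closed set. Its projection $B$ to $\C^4$ is Zariski closed.
We show that $\lambda=(1,2,0,0)$ is not in $B$.

For this $\lambda$ the five Pfaffians of order $4$ of $M(\lambda,x)$ are, up to nonzero constants,
\[x_3x_4,\qquad x_1(2x_1+x_2),\qquad x_2(2x_1+x_2),\qquad x_3(x_1-4x_2),\qquad x_4(x_1+4x_2).\]
Their common zeros in $\PP^3(\C)$ are $(1:-2:0:0)$, $(0:0:1:0)$ and $(0:0:0:1)$.

Let $u(a)$ be the coordinates of $u=p_\lambda(y,z)$. By \eqref{e:plambda},
\[u(a)=x(a+d_1)x(a-d_1)-x(a)^2+2x(a+d_3)x(a-d_3)-2x(a+d_4)x(a-d_4).\]
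The other two vectors are the translates of $u$ by $\pm d_1$.
These translations permute $d_2,d_3,d_4$ cyclically. So it is enough to check that the circulant matrix with first row
$(u(d_2),u(d_3),u(d_4))$ is invertible. At the three zeros this row is
\[(-4,4,4),\qquad(0,-1,0),\qquad(0,0,-1),\]
respectively. All three circulant matrices are invertible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The cone of decomposable trivectors has dimension $19$, and $4\cdot19<84$.
So a general $\omega\in\bw^3V$ has rank at least $5$.

The trivectors that lie in $U'\wedge\bw^2V$ for some $3$-dimensional subspace $U'$ are contained in a subvariety of dimension
at most $18+(84-20)=82$. Hence a general $\omega$, and every conjugate of it, satisfies condition (4) of
Proposition \ref{prop:three} for all $U'$.

By Corollary \ref{cor:realB}, a general $\omega$ is $\SL_9(\R)$-conjugate to some $p_\lambda$ with $\lambda\in\R^4$.
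By the dimension count in Subsection \ref{ss:cartan}, we have $\lambda\notin B$.
Lemmas \ref{lem:exists} and \ref{lem:indep} provide real covectors that satisfy conditions (1), (2) and (3).
Thus $\rk\omega=\rk p_\lambda\le5$. \qed

\section{Four-vectors in dimension eight}\label{sec:four}

\subsection{The upper bound}

Let $W=\R^7$. The group $\GL_7(\C)$ has an open orbit in $\bw^3W_\C$.
We call $\varphi\in\bw^3W$ \emph{nondegenerate} if it lies in this orbit. Its real orbit is then open.

\begin{lemma}\label{lem:seven}
A nondegenerate $\varphi\in\bw^3W$ has rank at most $5$.
\end{lemma}

\begin{proof}
To have a contraction of rank $6$ is a nonempty, invariant and Zariski-open condition.
So $\varphi$ has such a contraction, and we can take it to be real. In a suitable basis,
\[\varphi=e_7\wedge(e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6)+\psi,\qquad\psi\in\bw^3\R^6 .\]
The subspace $S\subset\bw^3\R^6$ of Lemma \ref{lem:absorb} contains $e_{125}+e_{346}$, whose orbit is open.
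By Lemma \ref{lem:cone}, $\psi+S$ meets this orbit. Hence $\rk\varphi\le3+2$.
\end{proof}

A volume form identifies $\bw^4W$ with $E=\bw^3W^*$, and this identification preserves decomposability.
If $d\in\bw^3W$ is decomposable and nonzero, then $W\wedge d$ corresponds to $\bw^3L$, where
$L\subset W^*$ is the $4$-dimensional annihilator of the plane of $d$.

Let $O\subset E$ be the $\GL(W)$-orbit consisting of the sums of two nonzero decomposable elements whose planes meet only in $0$.
We call a sequence $L_1,\dots,L_5$ of $4$-dimensional subspaces of $W^*$ \emph{good} if there are
$n_1\in\bw^3L_1$ and $n_2\in\bw^3L_2$ such that
\begin{equation}\label{e:good}
n=n_1+n_2\in O\qquad\text{and}\qquad T_nO+\sum_{i=1}^5\bw^3L_i=E.
\end{equation}

\begin{lemma}\label{lem:good}
The good sequences are dense in $\mathrm{Gr}(4,W^*)^5$.
\end{lemma}

\begin{proof}
The tuples $(L_1,\dots,L_5,n_1,n_2)$ form a vector bundle over a product of Grassmannians, and \eqref{e:good} is a Zariski-open condition on them.
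So it suffices to give one example.

Let $a_1,a_2,a_3,b_1,b_2,b_3,c$ be a basis of $W^*$, and let $A$ and $B$ be the spans of the $a_i$ and of the $b_i$.
Take $L_1=A+\R c$, $L_2=B+\R c$, and $n=a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3$.
The space $T_nO$ is spanned by all basis trivectors other than the nine trivectors $a_i\wedge b_j\wedge c$.
Thus $E/T_nO\cong A\otimes B$.

For a linear map $g\colon A\to B$ let $L(g)$ be the span of $c$ and the graph of $g$.
The image of $\bw^3L(g)$ in $A\otimes B$ contains the elements $a_i\otimes ga_j-a_j\otimes ga_i$.
A bilinear form $\beta$ on $A\times B$ vanishes on these elements exactly when the matrix $(\beta(a_i,ga_j))$ is symmetric.
Let $L_3,L_4,L_5$ be the spaces $L(g)$ for the three maps
\[a_j\mapsto b_j,\qquad a_j\mapsto j\,b_j,\qquad a_j\mapsto b_{j+1},\]
with indices modulo $3$ in the last one. Suppose that $\beta$ vanishes on all three images.
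The first map makes the matrix $(\beta(a_i,b_j))$ symmetric, and then the second makes it diagonal.
The third gives $\beta(a_{j+1},b_{j+1})=\beta(a_j,b_{j+2})=0$. So $\beta=0$, and \eqref{e:good} holds.
\end{proof}

\begin{proposition}\label{prop:upper}
If some contraction of $\omega\in\bw^4\R^8$ is a nondegenerate trivector on $\R^7$, then $\rk\omega\le7$.
\end{proposition}

\begin{proof}
Write $\omega=e\wedge\varphi+\psi$, where $\R^8=\R e\oplus W$, $\psi\in\bw^4W$, and $\varphi\in\bw^3W$ is nondegenerate.
By Lemma \ref{lem:seven}, $\varphi$ is a sum of five decomposable trivectors.
By Lemma \ref{lem:good}, an arbitrarily small perturbation makes them nonzero and makes their annihilators form a good sequence.
The perturbed sum lies in the open orbit of $\varphi$, and goodness is $\GL(W)$-invariant.
Hence $\varphi$ itself has a decomposition $d_1+\dots+d_5$ whose annihilators form a good sequence.

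Let $S=\sum_iW\wedge d_i$. By \eqref{e:good} and Lemma \ref{lem:cone}, the coset $\psi+S$ meets $O$.
Now Lemma \ref{lem:absorb} gives $\rk\omega\le5+2$.
\end{proof}

\subsection{The lower bound}

A four-vector $\omega\in\bw^4\R^8$ defines a quadratic form $Q_\omega(\alpha)=\omega(\alpha\wedge\alpha)$ on the
$28$-dimensional space $\bw^2(\R^8)^*$.
We use its signature in the way that the signature of the middle catalecticant is used for real quartics in \cite[\S4]{BBO}.

\begin{lemma}\label{lem:sign}
If $Q_\omega$ is negative definite on a subspace of dimension $\nu$, then $\rk\omega\ge\nu/3$.
\end{lemma}

\begin{proof}
For $\omega=e_1\wedge e_2\wedge e_3\wedge e_4$ we have
$Q_\omega(\alpha)=2(\alpha_{12}\alpha_{34}-\alpha_{13}\alpha_{24}+\alpha_{14}\alpha_{23})$.
This form is nonnegative on a subspace of codimension $3$.
So if $\rk\omega=r$, then $Q_\omega$ is nonnegative on a subspace of codimension at most $3r$.
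\end{proof}

Let $\Phi$ be the Cayley form of \cite{HL}, regarded as a four-vector by means of the Euclidean metric.
We need the following standard properties; see \cite{SW}.
The form $\Phi$ is self-dual, and its contraction with any nonzero covector is nondegenerate.
With the sign conventions of \cite{SW}, the operator $\alpha\mapsto*(\Phi\wedge\alpha)$ on $2$-forms has the
eigenvalue $3$ with multiplicity $7$ and the eigenvalue $-1$ with multiplicity $21$.
It is the symmetric operator associated with $Q_\Phi$.

\subsection{Proof of Theorem \ref{thm:C}}

A general four-vector satisfies the hypothesis of Proposition \ref{prop:upper}, so no typical rank exceeds $7$.

If $\omega$ is sufficiently close to $\Phi$, then it has a nondegenerate contraction, and $Q_\omega$ is negative definite on a subspace of dimension $21$.
By Proposition \ref{prop:upper} and Lemma \ref{lem:sign}, $\rk\omega=7$. In particular $7$ is typical.

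The generic rank of $\bw^4\C^8$ is $5$ \cite{CGG,BDG}.
By \cite[Theorem 2]{BT} it is the least typical rank, and by \cite[Theorem 1.1]{BBO} every integer between two typical ranks is typical.
So the typical ranks are $5$, $6$ and $7$. \qed

\end{document}
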